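\documentclass{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\Exp}{Exp}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\tns}{\otimes}
\newcommand{\pr}{\mathrm{pr}}

\newtheorem*{theorem}{Theorem}
\newtheorem{claim}{Claim}

\title{Products of Genus One Curves and Brauer-Severi Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

\noindent
A smooth variety over a field splits a Brauer class when it admits a rational
map to a Brauer-Severi variety of that class. Some classes are split by no
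genus one curve \cite{RS}, whereas every class is split by a torsor under an
abelian variety \cite{HL}. Between these two results lies a question that
Antieau and Auel \cite[Introduction]{AA} attribute to Ho and Lieblich (compare
\cite[\S 5.1]{HL}): is every Brauer class split by a product of genus one
curves? We answer it in the negative by writing down a class over
$K=\QQ(x,y,z)$.

\medskip\noindent
Fix a prime $p>163$ and primitive $p^n$-th roots of unity $\zeta_n$ with
$\zeta_{n+1}^p=\zeta_n$. Put $\pi_n=\zeta_n-1$, and let $(f,g)_n$ be the class
of the symbol algebra of degree $p^n$ formed with $\zeta_n$. Set
$$
u_1=\frac{x-\zeta_{18}}{\pi_5^3},\qquad
u_2=\frac{y-\zeta_{22}}{\pi_9^2},\qquad
c=\frac{z-\pi_{204}}{\pi_{204}^2},
$$
and
$$
\alpha=\cores_{K(\zeta_{204})/K}\,(u_1-c,\,u_2)_{204}\in\Br(K).
$$

\begin{theorem}
No finite product of smooth projective geometrically connected genus one curves
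over $K$ splits $\alpha$.
\end{theorem}

\noindent
In particular, $\alpha$ is not a sum of classes that are split by genus one
curves. Letting $p$ vary, we see that such classes generate a subgroup of
infinite index in $\Br(K)$. We have not tried to make the indices in the formula
small.

\medskip\noindent
A single genus one curve suffices in index at most $5$, by de Jong and Ho
\cite{dJH}, and over number fields, by Antieau, Auel and Scavia \cite{AAS}. Over
a field containing $\overline{\QQ}$ a product always suffices, by
\cite[Theorem C]{AA} and the Merkurjev-Suslin theorem. The counterexamples of
Reichstein and Scavia \cite{RS} are sums of symbols that remain counterexamples
over such fields. Their obstruction limits the dimension of a splitting torsor,
while here the number of curves is arbitrary.

\medskip\noindent
Our obstruction is $p$-adic. We define a homomorphism $\rho$ from the
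$p$-primary part of $\Br(K)$ to $\QQ_p/\ZZ_p$, a residue in the manner of
\cite{KatoRes}, with $\rho(\alpha)=p^{-14}$. A $p$-primary class split by a
product of genus one curves is a sum of cup products for the Weil pairings on
various $E[p^n]$, and we show that $p^{13}\rho$ kills each of these. For small
$n$ this is a computation in a residue field. For large $n$ we attach a
differential form to the class and show that its pole is not quite as large as
the pole of $\alpha$. The tools are Tate's normalized traces \cite{Tate},
Kurihara's exponential \cite{Kurihara}, the canonical subgroup \cite{Katz}, and
Dwork's device of a generic disc.

\section{Cup products}

\noindent
Let $E$ be an elliptic curve over $K$. The Weil pairing gives a symmetric
pairing on $H^1(K,E[p^n])$ with values in $\Br(K)$. We call its values
$\xi\cup\xi'$ \emph{cup products of level $n$}.

\begin{claim}\label{cup}
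A $p$-primary class $\beta\in\Br(K)$ that is split by a product $X$ of genus one
curves is a sum of cup products.
\end{claim}

\begin{proof}
By the exact sequence
$$
\Pic(X_{\bar K})^{\Gal(\bar K/K)}\to\Br(K)\to\Br(X),
$$
$\beta$ is the obstruction to descending a line bundle $\mathcal{L}$ on
$X_{\bar K}$. After twisting by a line bundle on $X$, we may assume
$\mathcal{L}$ is ample. Let $J$ be the product of the Jacobians. A point
$P\in X(\bar K)$ gives an isomorphism $t_P:J_{\bar K}\to X_{\bar K}$. The
polarization $\lambda:J\to J^\vee$ defined by $t_P^*\mathcal{L}$ is independent
of $P$ and defined over $K$. The pullback $\mathcal{M}$ of the Poincar\'e bundle
along $(1,\lambda)$ is a symmetric line bundle on $J$ with polarization
$2\lambda$. Hence the points $P$ with
$t_P^*\mathcal{L}^{\tns2}\cong\mathcal{M}$ form a torsor under
$S=\ker(2\lambda)$. Let $\xi\in H^1(K,S)$ be its class.

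The pair $(X,[\mathcal{L}^{\tns2}])$ is the twist of $(J,[\mathcal{M}])$ by
$\xi$. Its obstruction $2\beta$ is therefore, up to sign, the image of $\xi$
under the connecting map for the theta group of $\mathcal{M}$. This connecting
map is a quadratic form, and its bilinear form is minus the cup product for the
commutator pairing on $S$; see \cite{Zarhin} and \cite[\S 4]{PR}. Thus
$4\beta=\pm\,\xi\cup\xi$, and we may replace $S$ and $\xi$ by their $p$-primary
parts.

An elliptic curve over $\QQ$ has no rational subgroup of order $p$, as $p>163$
\cite{Mazur}. By specialization the same holds over $K$. So two isogenous
elliptic curves over $K$ are related by an isogeny of degree prime to $p$. Also,
an elliptic curve over $K$ has endomorphism ring $\ZZ$, since this ring embeds
in $K$ by its action on the tangent space. Choose an isogeny
$J'=\prod E_j^{m_j}\to J$ of degree prime to $p$, with the $E_j$ pairwise
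nonisogenous. The pullback of $2\lambda$ to $J'$ is given by integer matrices,
and their Smith normal forms show that $S\cong\bigoplus E_i[p^{n_i}]$, where the
curves may now repeat. The Weil pairings identify $S$ with its Cartier dual, so
the commutator pairing becomes an endomorphism of $S$. If $\xi'$ is the image of
$\xi$ under this endomorphism, then $\xi\cup\xi=\sum\xi_i\cup\xi_i'$. Since $p$
is odd, the claim follows.
\end{proof}

\section{The residue}

\noindent
All valuations are real, are written $v$, and satisfy $v(p)=1$. Put
$$
e_n=v(\pi_n)=\frac{1}{p^{n-1}(p-1)},\qquad\text{so that}\quad e_n=p\,e_{n+1}.
$$
We use the Merkurjev-Suslin theorem \cite{MS}: if a field $\Lambda$ contains
$\zeta_n$, then $\{f,g\}\mapsto(f,g)_n$ is an isomorphism
$K_2(\Lambda)/p^n\to\Br(\Lambda)[p^n]$. We write $a/p^n$ for the image of
$a\in K_2(\Lambda)$. An automorphism $\gamma$ of $\Lambda$ with
$\gamma\zeta_n=\zeta_n^i$ satisfies
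\begin{equation}\label{conj}
\gamma(a/p^n)=i^{-1}\cdot(\gamma a)/p^n.
\end{equation}

\medskip\noindent
Let $\kappa$ be an algebraic closure of the rational function field $\FF_p(b)$,
and let $B\in W(\kappa)$ lift $b$. The field $k_0=W(\kappa)[1/p](\zeta_{14})$
has uniformizer $\pi_{14}$. We identify $z$ with a root of the Eisenstein
equation
\begin{equation}\label{z}
z^{q}=\pi_{14}+\pi_{14}^2(B+z),\qquad q=p^{190}.
\end{equation}
This root is transcendental over $\QQ$ because $B$ is. Put
$$
k=k_0(z^{1/12}),\qquad F=k(x,y)\supset K.
$$
Let $G$ be the minimal polynomial over $k_0$ of the uniformizer
$\varpi=z^{1/12}$. Differentiating \eqref{z} shows that the different of
$k_0(z)/k_0$ has valuation $2e_{14}$, and hence
\begin{equation}\label{diff}
v(G'(\varpi))<3e_{14}.
\end{equation}
The different of $k_0(\zeta_{15})/k_0$ has valuation $1$, so
$\zeta_{15}\notin k$. For $n\ge14$ let $k_n=k(\zeta_n)$ and $F_n=k_n(x,y)$, with
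unions $k_\infty$ and $F_\infty$. The group
$\Gamma=\Gal(k_\infty/k)=\Gal(F_\infty/F)$ is $1+p^{14}\ZZ_p$. Let $\sigma$ be
the topological generator that raises each $\zeta_n$ to the power
$\chi=1+p^{14}$.

\medskip\noindent
Give $F_\infty=k_\infty(u_1,u_2)$ the Gauss valuation in $u_1,u_2$. The
differences $\sigma u_i-u_i$ lie in $k_\infty$ and have valuations $e_4-3e_5$
and $e_8-2e_9$. In particular
\begin{equation}\label{move}
v(\sigma u_i-u_i)\ge e_9.
\end{equation}
Thus $\Gamma$ preserves $v$ and acts trivially on the residue field. The
restriction of $v$ to $F$ is discrete and extends uniquely to $F_\infty$.

\medskip\noindent
Reducing \eqref{z} modulo $p$ and using $\pi_{204}^q\equiv\pi_{14}$, we find
$(z-\pi_{204})^q\equiv\pi_{14}^2(B+z)$. So $c$ is a unit of $k_\infty$ with
residue $b^{1/q}$. Put $w_1=u_1-c$ and $w_2=u_2$. For a nonzero polynomial
$f\in k_\infty[w_1,w_2]$, let $m(f)\in\ZZ^2$ be the lexicographically least
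exponent among the terms whose coefficients have valuation $v(f)$. This extends
to a homomorphism $m:F_\infty^\times\to\ZZ^2$, and we define
$$
\rho:\Br(F_\infty)[p^\infty]\to\QQ_p/\ZZ_p,\qquad
\rho\bigl((f,g)_n\bigr)=p^{-n}\det\bigl(m(f),m(g)\bigr).
$$
We apply $\rho$ to classes over subfields of $F_\infty$ by restriction.

\medskip\noindent
The following description shows that $\rho$ is well defined. On the polycircle
$v(w_i)=r_i$ with $0<r_2\ll r_1\ll1$, a given $f\in F_\infty^\times$ has the form
$a\,w^{m(f)}(1+f_0)$, with $a$ constant and $f_0$ of norm less than $1$. So $f$
has a Laurent expansion there. Let $\Res f\in k_\infty$ be the coefficient of
$(w_1w_2)^{-1}$. Letting the $r_i$ tend to zero gives $v(\Res f)\ge v(f)$. The
map $\Res$ commutes with $\Gamma$, because $\Gamma$ translates the $w_i$ by
constants of positive valuation, and for small $r_i$ such translations preserve
the polycircle and the residue. Finally, $\dlog f$ differs from $\dlog w^{m(f)}$
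by an exact form. So the coefficient of $du_1\wedge du_2$ in
$\dlog f\wedge\dlog g$ has residue $\det(m(f),m(g))$, which therefore vanishes
when $f+g=1$.

\begin{claim}\label{alpha}
We have $\rho(\alpha)=p^{-14}$.
\end{claim}

\begin{proof}
For $i\in(\ZZ/p^{204})^\times$ let $\gamma_i$ be the corresponding automorphism
of $K(\zeta_{204})/K$. By \eqref{conj}, the restriction of $\alpha$ is
$$
\sum_i i^{-1}\bigl(\gamma_iw_1,\gamma_iw_2\bigr)_{204}.
$$
If $i\not\equiv1\bmod p^{14}$, then
$v(\gamma_i\zeta_{22}-\zeta_{22})\le e_9<v(\pi_9^2)$, so $m(\gamma_iw_2)=0$. If
$i\equiv1\bmod p^{14}$, then $\gamma_i$ comes from $\Gamma$ and the determinant
is $1$. The sum of $i^{-1}$ over these $i$ is $p^{190}$ modulo $p^{204}$.
\end{proof}

\noindent
By Claims \ref{cup} and \ref{alpha}, the Theorem will follow once we show that
\begin{equation}\label{goal}
p^{13}\rho(\xi\cup\xi')=0
\end{equation}
for every cup product over $K$.

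\section{Level at most 102}

\noindent
In this range $\rho(\xi\cup\xi')=0$, because $\rho$ kills all of
$\Br(K)[p^{102}]$. To see this, let $k'=\QQ(\zeta_{102},z)$. Over
$K(\zeta_{102})=k'(u_1,u_2)$, such a class is a sum of symbols $(f,g)_{102}$
with $f,g\in k'[u_1,u_2]$.

\medskip\noindent
The field $\QQ(\zeta_{14},z)$ is totally ramified over $\QQ(\zeta_{14},B)$, so
its residue field is $\FF_p(b)$. Hence the residue field $\kappa'$ of $k'$ has
degree at most $p^{88}$ over $\FF_p(b)$, and $b^{1/q}$ is purely inseparable of
degree at least $p^{102}$ over $\kappa'$. Scale $f$ so that $v(f)=0$. The first
coordinate of $m(f)$ is the multiplicity of $u_1-b^{1/q}$ in the reduction of
$f$. That reduction lies in $\kappa'[u_1,u_2]$, so the multiplicity is divisible
by $p^{102}$. The same is true for $g$, and therefore $\rho((f,g)_{102})=0$.

\section{Pole orders}

\noindent
To treat higher levels we measure Brauer classes by differential forms. The
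measure is a crude version of Kato's Swan conductor \cite{KatoSwan}, defined with
Temkin's K\"ahler seminorm \cite{Temkin}. We prove what we need about it.

\medskip\noindent
Let $\Lambda$ be a valued field. For $\Omega\in\Omega^2_{\Lambda/\QQ}$, let
$v_\Lambda(\Omega)$ be the supremum of $\min_i v(c_i)$ over all expressions
$$
\Omega=\sum_i c_i\dlog f_i\wedge\dlog g_i,\qquad
c_i\in\Lambda,\quad f_i,g_i\in\Lambda^\times.
$$
If $\Lambda$ contains all $\zeta_n$ and $\beta=a/p^n$, define
$$
s_\Lambda(\beta)=\max\bigl(0,\,-v_\Lambda(p^{-n}\dlog a)\bigr).
$$
Another presentation of $\beta$ changes $p^{-n}\dlog a$ by an element of
$\dlog K_2(\Lambda)$, so this depends only on $\beta$. It does not increase
under extension of valued fields, and
$$
s_\Lambda(\beta+\beta')\le\max\bigl(s_\Lambda(\beta),s_\Lambda(\beta')\bigr),
\qquad
s_\Lambda(p\beta)=\max\bigl(0,s_\Lambda(\beta)-1\bigr).
$$

\begin{claim}\label{different}
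Suppose $\Lambda$ is algebraic over a complete discretely valued field. Let
$\Lambda'=\Lambda(\eta)$, where $\eta$ is a root of a monic irreducible
polynomial $\Phi\in\OO_\Lambda[T]$ of degree $p$. Then
$s_\Lambda(\beta)\le s_{\Lambda'}(\beta)+v(\Phi'(\eta))$.
\end{claim}

\begin{proof}
Put $d=v(\Phi'(\eta))$. We show that
$v_\Lambda(\Omega)\ge v_{\Lambda'}(\Omega)-d$ for every $2$-form over $\Lambda$.
An expression for $\Omega$ involves finitely many elements, so we may assume
that $\Lambda$ is complete and discretely valued. Let $\vartheta$ be a
uniformizer of $\Lambda'$ if the extension is totally ramified, and otherwise a
lift of a generator of the residue extension. The basis
$1,\vartheta,\dots,\vartheta^{p-1}$ is orthogonal, meaning that
$v(\sum c_i\vartheta^i)=\min v(c_i\vartheta^i)$.

Let $V$ be the $\OO_{\Lambda'}$-span of $\dlog\Lambda^\times$. By orthogonality,
$\dlog f\in V+\OO_{\Lambda'}\dlog\vartheta$ for all $f\in\Lambda'^\times$.
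Differentiating the minimal equation $\Psi(\vartheta)=0$ gives
$\Psi'(\vartheta)\dlog\vartheta\in V$. Since $\Psi'(\vartheta)$ generates the
different, its valuation is at most $d$. Thus every $\dlog f\wedge\dlog g$ over
$\Lambda'$ is a combination of such forms over $\Lambda$, with coefficients of
valuation at least $-d$. Rewrite an expression for $\Omega$ in this way, and
apply to its coefficients the projection $\sum c_i\vartheta^i\mapsto c_0$, which
does not lower valuations.
\end{proof}

\noindent
Now fix an elliptic curve $E$ over $K$. The value group of $k_0(z)(x,y)$ is
contained in that of $k_0(z,\zeta_{22})$, so the ramification index of $F$ over
$k_0(z)(x,y)$ is $12$. We can therefore rescale a short Weierstrass equation of
$E$ over $F$ so that its coefficients are integral and one of them is a unit.
The reduction is then good or multiplicative. Let $\EE$ be the smooth locus of
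this model, a group scheme over $\OO_F$. The generic point of its special fiber
defines a valuation on $F(E)$. Choose an \'etale coordinate $u_3$ on $\EE/\OO_F$
at that point.

\medskip\noindent
In this section $M$ is either $F$ or $F(E)$, and $M_n=M\tns_kk_n$ for
$14\le n\le\infty$. The ring $\OO_{M_\infty}$ is a localization of an \'etale
algebra over the polynomial ring in the $u_i$ over $\OO_{k_\infty}$. The partial
derivatives $\partial_i$ commute with $\Gamma$ and do not lower valuations.
Frobenius is surjective on $\OO_{k_\infty}/p$, since a finite extension of a
perfectoid field is perfectoid \cite[Theorem 3.7]{Scholze}. So
$\Omega^1_{\OO_{k_\infty}/\ZZ}$ is $p$-divisible. It follows that
$v_{M_\infty}(\Omega)$ is the least valuation of a coefficient of $\Omega$ in the
basis $du_i\wedge du_j$ of $\Omega^2_{M_\infty/k_\infty}$.

\medskip\noindent
Let $\tau_m:M_\infty\to M_m$ be the normalized trace, and put $\tau=\tau_{14}$.
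We estimate these maps following \cite[\S 3]{Tate}. We have
$G'(\varpi)\OO_{k_n}\subset\OO_k[\zeta_n]$, and $\tau_m$ fixes or kills each
power of $\zeta_n$. Using \eqref{diff} and scaling by powers of $\pi_{14}$, we
get
\begin{equation}\label{trace}
v(\tau_mf)\ge v(f)-4e_{14}\qquad\text{for }f\in k_\infty.
\end{equation}
If $m\ge22$, then $M_m/k_m$ has ramification index one. So the powers of a
uniformizer of $k_n$ give an orthogonal basis of $M_n/M_m$, and \eqref{trace}
holds on $M_\infty$. If $m<22$, then $\tau_m$ is $\tau_{22}$ followed by an
average over a group of order dividing $p^8$. Hence no $\tau_m$ lowers
valuations by more than $9$. Now
$$
(\tau_m-\tau_{m-1})f=p^{-1}\sum_{\gamma\in\Gal(k_m/k_{m-1})}(1-\gamma)\tau_mf,
$$
and each $1-\gamma$ is a multiple of $\sigma-1$ in the integral group ring.
Summing over $m$ gives
\begin{equation}\label{tate}
v(f-\tau f)\ge v(\sigma f-f)-10\qquad\text{for }f\in M_\infty.
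\end{equation}

\medskip\noindent
Define
$$
\theta=\sup_{f\in F_\infty^\times}\bigl(v(f)-v(\tau f)\bigr)\in[0,9],
\qquad R=14+\theta\le23.
$$
The bound $v(\tau f)\ge v(f)-\theta$ holds for $M=F(E)$ with the same $\theta$.
Indeed, $F(E)/F$ has ramification index one and a regular residue extension, so
an orthogonal basis of $F_n/F$ stays orthogonal over $F(E)$. The next claim says
that $R$ bounds all pole orders, and that a class with residue of order $p^{14}$
comes very close to this bound.

\begin{claim}\label{pole}
Let $\beta\in\Br(M)$ be $p$-primary, and write $\beta=a/p^n$ over $M_\infty$. Let
$f$ be one of the coefficients of $p^{-n}\dlog a$, and put $f'=\sigma f-\chi f$.
\begin{enumerate}
\item[(a)] $f'$ is the corresponding coefficient of $\dlog a'$ for some
$a'\in K_2(M_\infty)$.
\item[(b)] $v(f)\ge\min(-10,\,v(\tau f')-14)$. In particular
$s_{M_\infty}(\beta)\le R$.
\item[(c)] If $M=F$ and $s_{F_\infty}(\beta)<R-4e_{14}$, then
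$p^{13}\rho(\beta)=0$.
\end{enumerate}
\end{claim}

\begin{proof}
Since $\sigma\beta=\beta$, formula \eqref{conj} gives $\sigma a-\chi a=p^na'$ for
some $a'$. As $\sigma$ fixes the $du_i$, this proves (a). In particular
$v(f')\ge0$. From $\sigma f-f=f'+p^{14}f$ and \eqref{tate} we obtain
\begin{equation}\label{eigen}
v(f-\tau f)\ge\min\bigl(0,14+v(f)\bigr)-10.
\end{equation}
If $v(f)<-10$, the right side exceeds $v(f)$, so $v(f)=v(\tau f)$. Since
$\tau f'=-p^{14}\tau f$, this proves (b).

For (c), we first note that
\begin{equation}\label{res}
v(\Res g)\ge v(g)+\theta-4e_{14}\qquad\text{for }g\in F.
\end{equation}
Indeed, for any $g_1\in F_\infty$ with $\tau g_1\ne0$ we have
$\Res g=\tau\Res(gg_1/\tau g_1)$. By \eqref{trace} this has valuation at least
$v(g)+v(g_1)-v(\tau g_1)-4e_{14}$, and we take the supremum over $g_1$.

By (b) and \eqref{eigen}, $v(f-\tau f)\ge-\theta-10$. Together with the
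hypothesis of (c), this gives $v(\tau f)>-R+4e_{14}$. The number $\Res f$ is
rational and represents $\rho(\beta)$, so $\Res f=\tau\Res f=\Res\tau f$. By
\eqref{res} its valuation is greater than $-14$.
\end{proof}

\section{Level greater than 102}

\noindent
From now on $n>102$, $M=F(E)$, and $\xi,\xi'\in H^1(K,E[p^n])$. We study
$\xi\cup\xi'$ on a generic polydisc of radius slightly less than one.

\medskip\noindent
Let $\widehat F$ be the completion of $F$, and let $\bar F\supset F_\infty$ be
an algebraic closure of $\widehat F$. Let $L_0$ be the completed strict
henselization of $\widehat F(t_1,t_2)$ for the Gauss valuation, and put
$L=L_0\tns_{\widehat F}\bar F$. This is a henselian field with separably closed
residue field and value group $\QQ$, so its finite extensions have $p$-power
degree. Define a $k_\infty$-linear embedding
$$
\iota:F_\infty\to L,\qquad u_i\mapsto u_i+\pi_{13}^2t_i\quad(i=1,2).
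$$
It preserves valuations and extends to a map $\widehat F\to L_0$. Unless we say
otherwise, \emph{base change from $F$ to $L$ is along $\iota$}. Pairing a
$2$-form with the derivations $\partial/\partial t_1$ and
$\partial/\partial t_2$, which do not lower valuations, shows that
\begin{equation}\label{loss}
s_{F_\infty}(\beta)\le s_L(\beta)+4e_{13}.
\end{equation}

\medskip\noindent
Although $\iota$ moves the $u_i$ by elements of valuation $2e_{13}$, it moves the
elements of $\widehat F$ much less.

\begin{claim}\label{constant}
For $f\in\widehat F$ we have $v(\iota f-f)\ge v(f)+e_9$.
\end{claim}

\begin{proof}
Put $Q=p^4$ and
$$
U_1=\frac{x^Q-\zeta_{14}}{\pi_5^{3Q}},\qquad U_2=\frac{y^Q-x}{\pi_9^{2Q}}.
$$
The binomial theorem gives $v(U_1-u_1^Q)\ge1-3e_1$ and $v(U_2-u_2^Q)\ge e_5$. So
$k_0(U_1,U_2)$ carries the Gauss valuation and has value group $e_{14}\ZZ$. The
field $F_0=k_0(x,y)$ has degree at most $Q^2$ over it, and
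$v(y-1)=e_{22}=e_{14}/Q^2$. Hence $\OO_{F_0}$ is generated by $y$ over a
localization of $\OO_{k_0}[U_1,U_2]$.

We have $v(\iota u_i^Q-u_i^Q)\ge2Qe_{13}=2e_9$. So $v(\iota f-f)\ge2e_9$ for
$f=U_1,U_2,y$, and hence for all $f\in\OO_{\widehat F_0}$. Since
$\widehat F=\widehat F_0(\varpi)$, we have
$G'(\varpi)\OO_{\widehat F}\subset\OO_{\widehat F_0}[\varpi]$. Using
\eqref{diff} and scaling by powers of $\pi_{14}$, we conclude that
$v(\iota f-f)\ge v(f)+2e_9-4e_{14}$ on $\widehat F$.
\end{proof}

\noindent
Write $\delta$ for the Kummer map of multiplication by $p^n$ on $E$. The cup
product of $\xi$ with the torsor $[p^n]:E\to E$ is a class $A_\xi\in\Br(E)$. Its
value $A_\xi(P)=\delta(P)\cup\xi$ is additive in $P$. Up to sign, the map
$\Br(E)\to H^1(K,\Pic E_{\bar K})=H^1(K,E)$ takes $A_\xi$ to the image of $\xi$.

\begin{claim}\label{torsor}
The image of $p^{51}\xi$ in $H^1(L,E)$ is zero.
\end{claim}

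\begin{proof}
The field $L$ is the union of the complete discretely valued fields $L'=L_0F'$,
with $F'/\widehat F$ finite. Let $E^{\mathrm c}$ be the base change of $E$ along
the inclusion $F\subset L_0$, and let $N$ be the union of the completions of the
fields $L'(E^{\mathrm c})$. Then $M_\infty\subset\bar F(E)\subset N$. Put
$T_i=\pi_{13}^2t_i$. The divided powers of $\partial_1,\partial_2$ preserve
$\OO_{M_\infty}$, so Taylor's formula
$$
\iota f=\sum_{i,j\ge0}\frac{\partial_1^i\partial_2^jf}{i!\,j!}\,T_1^iT_2^j
$$
extends $\iota$ to an embedding $M_\infty\to N$ that agrees with the inclusion on
residue fields. This identifies the completion of $L'(E)$ with that of
$L'(E^{\mathrm c})$, as the two have the same uniformizer and residue field.

Write $A_\xi=a/p^n$ over $M_\infty$, with $a=\sum\{f_i,g_i\}$. We first show that
\begin{equation}\label{vanish}
p^{51}\cdot(\iota a)/p^n=0\quad\text{in }\Br(N).
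\end{equation}
Constants are $p^n$-th powers in $N$ and have zero differential, so for this
purpose we may scale the $f_i$ and $g_i$ to be units. By Tsen's theorem for
$\bar F(E)$, the class $a/p^n$ vanishes in $\Br(N)$. So we may replace $\iota a$
by
$$
\iota a-a=\sum_i\{\iota f_i/f_i,\,\iota g_i\}-\{\iota g_i/g_i,\,f_i\}.
$$

Kurihara \cite{Kurihara} proves the following for any complete discretely valued
field $\Lambda$ of mixed characteristic and any $\eta\in\Lambda$ with
$v(\eta)\ge2/(p-1)$. There is a homomorphism from the $p$-adic completion of
$\Omega^1_{\OO_\Lambda/\ZZ}$ to that of $K_2(\Lambda)$ which takes $f\dlog g$ to
$\{\exp(\eta f),g\}$ for $f\in\OO_\Lambda$ and $g\in\OO_\Lambda^\times$. Passing
to the union, we get a homomorphism
$$
\Exp:\Omega^1_{\OO_N/\ZZ}/p^n\to\Br(N),\qquad
f\dlog g\mapsto(\exp(p^2f),g)_n.
$$
Its source is free on $dt_1,dt_2,du_3$ over $\OO_N/p^n$, because
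$\Omega^1_{\OO_{\bar F}/\ZZ}$ is $p$-divisible. So we may compute with continuous
differentials relative to $\bar F$.

The map $\Exp$ kills $dH$ for every nonzero $H\in\OO_N$. Indeed, by Hensel's
lemma $p^2H=\sum_{m\ge1}Y^m/m^2$ for some $Y\in p^2\OO_N$, and then
$dH=-p^{-2}\log(1-Y)\dlog Y$. As $Y$ is a unit times an element of $\bar F$, we
get $\Exp(dH)=-(1-Y,Y)_n=0$.

Now consider
$$
\psi=\sum_i\log(\iota f_i/f_i)\dlog\iota g_i-\log(\iota g_i/g_i)\dlog f_i .
$$
This is a form in $dT_1,dT_2,du_3$ with coefficients in $M_\infty[[T_1,T_2]]$.
Give $T_i$ and $dT_i$ weight one, and decompose $\psi=\sum_{m\ge1}\psi_m$ by
weight. The coefficients of $\psi_m$ have valuation at least $-\log_pm$, where
$\log_p$ is the real logarithm to base $p$. Since $df_i$ and $dg_i$ are multiples
of $du_3$, we have $d\psi=\dlog\iota a$. This is the Taylor expansion of
$\dlog a$, so by Claim \ref{pole}(b) all its coefficients have valuation at
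least $n-23$. If $I$ denotes contraction with
$T_1\partial/\partial T_1+T_2\partial/\partial T_2$, Cartan's formula gives
$$
\psi=d\Bigl(\sum_m\frac{I\psi_m}{m}\Bigr)+\sum_m\frac{I\,d\psi_m}{m}.
$$
We have $2me_{13}-2\log_pm\ge-26$ for all $m\ge1$, since $e_{13}>p^{-13}$. After
substituting $T_i=\pi_{13}^2t_i$, we thus find
$p^{26}\psi=dH+p^{n-23}\psi'$ with $H$ and $\psi'$ integral. Therefore
$$
p^{51}\cdot(\iota a-a)/p^n=p^{23}\Exp(p^{26}\psi)=0,
$$
which proves \eqref{vanish}.

So for some $L'$, the class $p^{51}A_\xi$ vanishes over the completion of
$L'(E)$. Suppose the reduction is good. The class then extends over the generic
point of the special fiber, and by purity over the regular surface
$\EE_{\OO_{L'}}$. The Brauer group of a smooth proper curve over a complete
discrete valuation ring with separably closed residue field is zero
\cite[Th\'eor\`eme 3.1, Corollaire 5.8]{Grothendieck}. So $p^{51}A_\xi=0$ over
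$L'$, as required.

Suppose instead that the reduction is multiplicative. Then $E_{L'}$ is a Tate
curve. Let $\eta\in H^1(L',\ZZ/p^n)$ be the image of $p^{51}\xi$ under
$E[p^n]\to E[p^n]/\mu_{p^n}$. Over the completion of $L'(E)$, the generic point
is uniformized by a unit $Y$ whose residue $\bar Y$ is a coordinate on the
special fiber $\GG_m$. There $p^{51}A_\xi$ is, up to sign, the cyclic algebra
$(\eta,Y)$. So $Y$ is a norm from the cyclic extension defined by $\eta$. This
extension has residue field $\kappa''(\bar Y)$ for some field of constants
$\kappa''$, and its Galois group acts trivially on that field. If $\eta\ne0$, it
follows that $\bar Y$ is a $p$-th power in $\kappa''(\bar Y)$, which is absurd.
Hence $p^{51}\xi$ comes from $H^1(L',\mu_{p^n})$, and it dies in $H^1(L',E)$ by
Hilbert's Theorem 90.
\end{proof}

\noindent
By Claim \ref{torsor} there are points $P,P'\in E(L)$ such that $\xi-\delta(P)$
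and $\xi'-\delta(P')$ come from $H^1(L,E[p^{51}])$. Their cup product is zero,
since $E[p^{51}]$ is isotropic in $E[p^n]$. The image of $\delta$ is also
isotropic \cite[\S 4]{PR}. Hence
$$
\xi\cup\xi'=A_{\xi'}(P)+A_\xi(P')\quad\text{in }\Br(L).
$$
In the last two sections we prove that
\begin{equation}\label{gain}
s_L\bigl(A_{\xi'}(P)\bigr)\le R-6e_{13}.
\end{equation}
By symmetry the same holds for $A_\xi(P')$. Then \eqref{loss} gives
$$
s_{F_\infty}(\xi\cup\xi')\le R-2e_{13}<R-4e_{14},
$$
and \eqref{goal} follows from Claim \ref{pole}(c).

\medskip\noindent
Write $A=A_{\xi'}$. We will use the fact that evaluating $A$ does not increase
its pole order.

\begin{claim}\label{evaluate}
If $\Lambda/L$ is finite and $P_1\in E(\Lambda)$, then
$s_\Lambda(A(P_1))\le s_{M_\infty}(A)$.
\end{claim}

\begin{proof}
We may assume $P_1\in\EE(\OO_\Lambda)$. This is automatic for good reduction. For
a Tate curve it holds because $\Lambda^\times=\bar F^\times\OO_\Lambda^\times$,
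and $A$ kills the image of the divisible group $\bar F^\times$.

Write $A=a/p^n$ over $M_\infty$, and choose any expression for $p^{-n}\dlog a$ as
in the definition of $v_{M_\infty}$. Let $P_2\in\EE(\OO_\Lambda)$ have
sufficiently general reduction. Then each of the finitely many nonzero functions
$f$ in $a$ and in this expression satisfies
$v(f(P_2))=v(f(P_1+P_2))=v(f)$. Pull the expression back along these two points,
and use $A(P_1)=A(P_1+P_2)-A(P_2)$.
\end{proof}

\noindent
If $E$ has good reduction, let $h\in[0,1]$ be the valuation of its Hasse
invariant $\mathrm{Ha}\in\OO_F/p$, truncated at $1$. If $E$ has multiplicative
reduction, put $h=0$. The proof of \eqref{gain} depends on the size of $h$.

\section{Large Hasse valuation}

\noindent
Assume $h\ge6e_{12}$, so that the reduction is good. We claim that
$$
s_{M_\infty}(A)\le R-6e_{13},
$$
which gives \eqref{gain} by Claim \ref{evaluate}. Write $A=a/p^n$ and
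$\Omega=p^{-n}\dlog a$, with forms taken relative to $k_\infty$. Let $\mu$ be the
addition map of $E$. Since $A$ is additive, the form
\begin{equation}\label{primitive}
\mu^*\Omega-\pr_1^*\Omega-\pr_2^*\Omega
\end{equation}
lies in $\dlog K_2(F_\infty(E\times E))$. So it is integral at the generic point
of the special fiber of $\EE\times\EE$.

\medskip\noindent
Let $\omega=g\,du_3$ generate the invariant differentials of $\EE/\OO_F$, so
$g\in\OO_M^\times$. Write $\Omega\wedge du_2=f\,du_1\wedge du_2\wedge du_3$, and
put $\phi=f/g$. Wedging \eqref{primitive} with $du_2$ and using
$\mu^*\omega=\pr_1^*\omega+\pr_2^*\omega$, we see that $\mu^*\phi-\pr_i^*\phi$ is
integral for $i=1,2$. Hence so is $\pr_1^*\phi-\pr_2^*\phi$. If $v(\phi)<0$, the
leading term of $\phi$ is therefore constant on the special fiber, and we can
raise $v(\phi)$ by subtracting a constant. As $\phi$ lies in a discretely valued
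field $F_m(E)$, finitely many such steps give
$$
f=\phi_0g+f_0,\qquad\phi_0\in F_\infty,\quad f_0\in\OO_{M_\infty}.
$$
Then $f'=\sigma f-\chi f$ equals $\phi_1g+(\sigma-\chi)f_0$, where
$\phi_1=(\sigma-\chi)\phi_0$. By Claim \ref{pole}(a), $f'$ is integral, and hence
so is $\phi_1$.

\medskip\noindent
On $\OO_{M_\infty}/p$, the operator
$D=-\partial_1^{p-1}\partial_2^{p-1}\partial_3^{p-1}$ is the Cartier operator on
$3$-forms \cite[\S 7]{KatzCartier}, written without extracting $p$-th roots. Its
values are $p$-th powers, because Frobenius is surjective on $\OO_{k_\infty}/p$.
If $j$ is the coefficient of a sum of forms
$\dlog g_1\wedge\dlog g_2\wedge\dlog g_3$, then $Dj=j^p$. By Claim \ref{pole}(a)
this applies to $j=f'/u_2$. So modulo $p$ we have
$$
(f')^p\equiv D(u_2^{p-1}f')
\equiv D(u_2^{p-1}\phi_1g)+D\bigl(u_2^{p-1}(\sigma-1)f_0\bigr).
$$
The Hasse invariant satisfies $\partial_3^{p-1}g\equiv-\mathrm{Ha}\cdot g^p$, so
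the first term on the right has valuation at least $h$. Choose $f_1$ with
$D(u_2^{p-1}f_0)\equiv f_1^p$. By \eqref{move}, the second term differs from
$(\sigma f_1-f_1)^p$ by an element of valuation at least $e_9$. Both $h$ and
$e_9$ are at least $6e_{12}$, so taking $p$-th roots gives
$$
v\bigl(f'-(\sigma-1)f_1\bigr)\ge6e_{13}.
$$
Since $\tau$ kills $(\sigma-1)f_1$, we get $v(\tau f')\ge6e_{13}-\theta$. Claim
\ref{pole}(b) now gives $v(f)\ge6e_{13}-R$.

\medskip\noindent
This bounds the coefficient of $du_1\wedge du_3$ in $\Omega$. Exchanging $u_1$
and $u_2$ bounds the coefficient of $du_2\wedge du_3$. Suppose the coefficient of
$du_1\wedge du_2$ had valuation less than $6e_{13}-R$. By the integrality of
\eqref{primitive}, its leading term would be a nonzero additive rational function
on the special fiber of $\EE$. An elliptic curve has no such function, so this
case is complete.

\section{Small Hasse valuation}

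\noindent
Assume $h<6e_{12}$. Here $A$ itself may have a pole of order close to $R$.
Instead we divide $P$ by $p$. This lowers the bound on the pole order by $1$, and
we show that it requires an extension of $L$ whose different has valuation
definitely less than $1$.

\medskip\noindent
If the reduction is multiplicative, let $H\subset E[p]$ be the $p$-torsion of the
uniformizing torus. If it is good, let $H$ be the canonical subgroup, which exists
because $h<p/(p+1)$. In both cases $H$ has order $p$ and is defined over
$\widehat F$. Let $V:E/H\to E$ be the dual of the quotient isogeny. For good
reduction, the quotient isogeny acts on the differentials of the smooth models by
an element of valuation $1-h$ \cite[Theorem 3.1 and its proof]{Katz}. So $V$ acts
by an element of valuation $h$.

\medskip\noindent
Choose $P_1\in E(\bar L)$ with $pP_1=P$. Let $L_1$ be the field generated over
$L$ by the image of $P_1$ in $E/H$, which is a point of $V^{-1}(P)$. For a Tate
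curve, $V$ is induced by the identity of $\GG_m$, and $L_1=L$. For good reduction
with $L_1\ne L$, the fiber of $V$ over $P$ in the smooth model is the spectrum of
a local order of rank $p$ in $L_1$. Its special fiber is a closed subscheme of a
smooth curve. Having prime degree, it is either the spectrum of a field or
supported at a rational point, so the order has the form $\OO_L[\eta]$. If $\Phi$
is the minimal polynomial of $\eta$, then computing the relative differentials of
the order gives $v(\Phi'(\eta))=h$. In all cases, Claim \ref{different} yields
\begin{equation}\label{first}
s_L(A(P))\le s_{L_1}(A(P))+h.
\end{equation}

\medskip\noindent
The second step uses that $\xi$ is defined over $F$. Let $Z$ be the
$E[p]$-torsor over $\widehat F$ obtained from $\xi$ by
$p^{n-1}:E[p^n]\to E[p]$. This map kills $E[p^{51}]$, so
$Z_L\cong[p]^{-1}(P)$, and we regard $P_1$ as a point of $Z$. Let $F'$ be the
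field generated over $\iota(\widehat F)$ by the points of $H$ and the image of
$P_1$ in $Z/H$. Its degree is less than $p^2$. It lies in $L_1$, because $L$ has
no nontrivial extension of degree prime to $p$. Over $F'$ we have $H\cong\mu_p$,
so $P_1$ is rational over $F'(f^{1/p})$ for some nonzero $f\in F'$.

\medskip\noindent
We claim that $f$ is nearly constant. Write its minimal polynomial over
$\iota(\widehat F)$ as $\iota\Psi$, with $\Psi\in\widehat F[T]$ of degree
$d<p^2$. All roots of $\Psi$ and of $\iota\Psi$ have valuation $v(f)$. Applying
Claim \ref{constant} to the coefficients gives
$$
v(\Psi(f))=v\bigl((\Psi-\iota\Psi)(f)\bigr)\ge d\,v(f)+e_9.
$$
So some root $f_0\in\bar F$ of $\Psi$ satisfies
$v(f/f_0-1)\ge e_9/p^2=p\,e_{12}$.

\medskip\noindent
Since $f_0$ is a $p$-th power in $L$, the field $L_2=L_1(f^{1/p})$ is generated
over $L_1$ by a root of
$$
\frac{(1+\pi_{12}T)^p-f/f_0}{\pi_{12}^p}.
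$$
This polynomial is monic and integral, and its derivative at a root has valuation
$1-(p-1)e_{12}$. Either $L_2=L_1$ or Claim \ref{different} applies, and so
\begin{equation}\label{second}
s_{L_1}(A(P))\le s_{L_2}(A(P))+1-(p-1)e_{12}.
\end{equation}

\medskip\noindent
Over $L_2$ we have $A(P)=p\,A(P_1)$. By Claims \ref{evaluate} and \ref{pole}(b),
$s_{L_2}(A(P))\le R-1$. Combining this with \eqref{first} and \eqref{second}
gives
$$
s_L(A(P))\le R+h-(p-1)e_{12}<R-(p-7)e_{12}<R-6e_{13}.
$$
This proves \eqref{gain} in the remaining case, and with it the Theorem.

\end{document}
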